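\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\GF}{\mathbb{F}_2}
\newcommand{\bool}[1]{2^{[#1]}}
\newcommand{\st}{\colon\,}
\renewcommand{\emptyset}{\varnothing}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{conjecture}{Conjecture}

\title{The least Lubell mass of a maximal antichain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Lubell mass} of a family $\F$ of subsets of $\{1,\ldots,n\}$ is $\sum_{A\in\F}1/\binom{n}{|A|}$. Let $\mu(n)$ be the least Lubell mass of a maximal antichain. Horn, Paprzycki, and Walsh proved that $2^{-n/2}\le\mu(n)\le(4/5)^{n+o(n)}$ and asked for the gap to be resolved. We show that $\mu(n)\le(n+2)2^{-n/2}$, so the exponential rate is $1/\sqrt2$. We also determine the rate for maximal antichains whose members have size at most $K$, where $K\to\infty$ and $K=o(n)$, and for weakly and induced $P$-saturated families, where $P$ is any fixed poset.
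\end{abstract}

\section{Introduction}

In a saturation problem, one asks how small an object can be when it avoids a given structure and nothing can be added to it without creating that structure. We study this question for antichains of sets, measuring a family by the weight that appears in the LYM inequality.

We write $\bool{n}$ for the subsets of $[n]=\{1,\ldots,n\}$ ordered by inclusion, and we call the family $\binom{[n]}{k}$ of $k$-sets the $k$th \emph{level}. An \emph{antichain} is a family in which no member contains another. An antichain is \emph{maximal} if every subset of $[n]$ is comparable with one of its members. For $\F\subseteq\bool{n}$, the \emph{density} of $\F$ in level $k$ and the \emph{Lubell mass} of $\F$ are
\[
d_k(\F)=\frac{|\F\cap\binom{[n]}{k}|}{\binom nk}
\qquad\text{and}\qquad
\ell(\F)=\sum_{k=0}^n d_k(\F).
\]
The LYM inequality~\cite{Lubell,Meshalkin,Yamamoto} states that $\ell(\F)\le1$ for every antichain $\F$, and it implies Sperner's theorem~\cite{Sperner}. We are interested in the opposite extreme. Let $\mu(n)$ be the minimum of $\ell(\F)$ over all maximal antichains in $\bool{n}$, and let $\mu(n,K)$ be the minimum over those whose members have size at most $K$. Throughout, $n\ge1$ and $\log$ denotes the base $2$ logarithm.

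Light maximal antichains were first studied in two consecutive levels; see Gr\"uttm\"uller, Hartmann, Kalinowski, Leck, and Roberts~\cite{GHKLR1} and Griggs, Hartmann, Kalinowski, Leck, and Roberts~\cite{GHKLR2}. In 2026, Horn, Paprzycki, and Walsh~\cite{HPW} posed the unrestricted problem and proved that
\[
(1/\sqrt2)^{n}\le\mu(n)\le(4/5)^{n+o(n)}.
\]
Their lower bound uses only that every set is comparable with a member of the family. They showed that families with this property can have Lubell mass $O(n^{3/2}2^{-n/2})$, but their examples are far from being antichains. They considered it plausible that antichains must be considerably heavier, and left the gap as an open problem. They also proved that $\mu(n,K)\ge1/\binom{K}{\floor{K/2}}$, and that $\mu(n,\floor{n/2})$ lies between $(0.7593\ldots)^{n+o(n)}$ and approximately $0.8959^{n}$.

In this article, we show that the antichain condition has no effect on the exponential rate:
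\[
\tfrac12\sqrt n\,2^{-n/2}\le\mu(n)\le(n+2)\,2^{-n/2}.
\]
The lower bound is that of~\cite{HPW}, and the upper bound is new. Our argument does not determine the polynomial factor. We expect that the upper bound has the right order.

\begin{conjecture}\label{conj:poly}
$\mu(n)=\Theta(n2^{-n/2})$.
\end{conjecture}

To build a light maximal antichain, we assign a random vector in $\GF^{\ceil{n/2}}$ to each element of $[n]$ and consider the sets whose vectors span a fixed target. Such families are classical. They are the ports of binary matroids~\cite{Lehman}, the functions computed by monotone span programs~\cite{KW}, and the access structures of linear secret sharing schemes~\cite{Massey}. Their minimal members correspond to minimal codewords, which Ashikhmin and Barg~\cite{AB} counted in random linear codes. The feature that we use is that the minimal spanning sets and the maximal non-spanning sets are sparse at the same time, in every level.

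The same construction applies to other forbidden posets. A \emph{weak copy} of a poset $P$ in $\F$ is an injection $f\colon P\to\F$ such that $x\le y$ implies $f(x)\subseteq f(y)$. The copy is \emph{induced} if the converse implication also holds. A family is \emph{weakly $P$-saturated} if it is maximal among the families with no weak copy of $P$, and \emph{induced $P$-saturated} families are defined in the same way. The minimum sizes of such families have been studied extensively; see~\cite{Ferrara,Gerbner,KLMPP}. We write $\sigma(n,P)$ and $\sigma^*(n,P)$ for the minimum Lubell masses in the weak and induced cases. Both equal $\mu(n)$ when $P$ is a $2$-element chain.

In Section~\ref{sec:main}, we prove the bounds on $\mu(n)$. We also show that the least possible value of $\max_k d_k(\F)$ for a maximal antichain is $\Theta(2^{-n/2})$. In Section~\ref{sec:small}, we show that $\mu(n,K)=2^{-(1+o(1))K}$ when $K\to\infty$ and $K=o(n)$, with a sharp second term in the exponent, and that $\mu(n,\floor{n/2})<0.8036^n$ for large $n$. In Section~\ref{sec:sat}, we find the exponential rates of $\sigma(n,P)$ and $\sigma^*(n,P)$ for every poset $P$.

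\section{Maximal Antichains from Linear Codes}\label{sec:main}

All of our lower bounds on maximal antichains come from the following inequality of Horn, Paprzycki, and Walsh~\cite[Lemma 4.1]{HPW}. We include the short proof.

\begin{lemma}\label{lem:cover}
If every $j$-subset of $[n]$ is comparable with a member of $\F$, then
\[
\sum_{k\le j}\binom jk d_k(\F)+\sum_{k>j}\binom{n-j}{k-j}d_k(\F)\ge1.
\]
\end{lemma}
\begin{proof}
A fixed $k$-set is comparable with a uniformly random $j$-set with probability $\binom jk/\binom nk$ when $k\le j$, and with probability $\binom{n-j}{k-j}/\binom nk$ when $k>j$. Hence the left side is the expected number of members of $\F$ comparable with a random $j$-set.
\end{proof}

\begin{cor}\label{cor:lower}
If every subset of $[n]$ is comparable with a member of $\F$, then $\ell(\F)\ge\frac12\sqrt n\,2^{-n/2}$ and $\max_k d_k(\F)\ge\frac25\,2^{-n/2}$.
\end{cor}
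\begin{proof}
Apply Lemma~\ref{lem:cover} with $j=\ceil{n/2}$. Each coefficient is at most
\[
\binom{j}{\floor{j/2}}\le\frac{2^j}{\sqrt{j+1}}\le\frac{2\cdot2^{n/2}}{\sqrt n},
\]
and the sum of the coefficients is at most $2^j+2^{n-j}\le\frac52\,2^{n/2}$.
\end{proof}

An \emph{upset} is a family $\U\subseteq\bool{n}$ that is closed under taking supersets. Let $\A(\U)$ be the family of minimal members of $\U$, and let $\B(\U)$ be the family of maximal members of $\bool{n}-\U$. The \emph{boundary} of $\U$, denoted $\partial\U$, is $\A(\U)\cup\B(\U)$. Our next lemma finds a maximal antichain in the boundary. The parameter $K$ is needed only in Section~\ref{sec:small}.

\begin{lemma}\label{lem:boundary}
Let $K\le n$, and let $\U$ be an upset whose minimal members have size at most $K$. There is a maximal antichain $\F$ such that each member of $\F$ is a set in $\A(\U)$, a set in $\B(\U)$ of size less than $K$, or a $K$-set outside $\U$. In particular, the boundary of every upset contains a maximal antichain.
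\end{lemma}
\begin{proof}
Let $\M$ be the family of maximal members of $\{X\notin\U\st|X|\le K\}$. A set in $\M$ of size less than $K$ belongs to $\B(\U)$, since adding any element to it gives a member of $\U$. Let $\F$ consist of $\A(\U)$ and those sets in $\M$ that are not contained in a member of $\A(\U)$. Both $\A(\U)$ and $\M$ are antichains, and no set in $\M$ contains a member of $\U$. Therefore $\F$ is an antichain.

We show that each $X\subseteq[n]$ is comparable with a member of $\F$. If $X\in\U$, then $X$ contains a member of $\A(\U)$. If $X\notin\U$ and $|X|\le K$, then $X$ lies in some $M\in\M$, and $M$ is either in $\F$ or contained in a member of $\A(\U)$. If $X\notin\U$ and $|X|>K$, then any $K$-subset $M$ of $X$ is in $\M$. Since $M\notin\U$ and the members of $\A(\U)$ have size at most $K$, none of them contains $M$. Hence $M\in\F$.

For the last statement, take $K=n$ and note that $[n]\in\B(\U)$ if $[n]\notin\U$.
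\end{proof}

It remains to find an upset with a light boundary. Let $r\ge1$, fix a nonzero vector $u\in\GF^r$, and choose $v_1,\ldots,v_n\in\GF^r$ independently and uniformly at random. For $X\subseteq[n]$, let $W(X)$ be the span of $\{v_x\st x\in X\}$. The \emph{random linear upset of rank $r$} is
\[
\U=\{X\subseteq[n]\st u\in W(X)\}.
\]
When $X\notin\U$ and $y\notin X$, we say that $y$ is \emph{pivotal} for $X$ if $X\cup\{y\}\in\U$. Thus a set $X\notin\U$ belongs to $\B(\U)$ if and only if every element outside $X$ is pivotal for $X$.

\begin{lemma}\label{lem:linear}
Let $\U$ be the random linear upset of rank $r$, and let $X$ be an $m$-subset of $[n]$.
\begin{enumerate}
\item[(a)] If $X\in\A(\U)$, then $1\le m\le r$ and $\sum_{x\in X}v_x=u$. In particular, $\Pr[X\in\A(\U)]\le2^{-r}$.
\item[(b)] $\Pr[X\notin\U]\le2^{r-1-m}$.
\item[(c)] Condition on any values of $(v_x)_{x\in X}$ for which $X\notin\U$. The elements outside $X$ are then pivotal for $X$ independently, each with probability at most $\min\{1/2,\,2^{m-r}\}$.
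\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $X\in\A(\U)$. Since $u\ne0$, the set $X$ is nonempty. By minimality, the vectors $(v_x)_{x\in X}$ are linearly independent, and all of them have nonzero coefficients in the expression for $u$. As the field is $\GF$, their sum is $u$. The sum over a fixed nonempty set is uniformly distributed, and (a) follows.

If $X\notin\U$, then some linear functional $\varphi$ with $\varphi(u)=1$ vanishes on $W(X)$. There are $2^{r-1}$ functionals with $\varphi(u)=1$, and each of them vanishes on $W(X)$ with probability $2^{-m}$. This proves (b).

Given that $u\notin W(X)$, an element $y\notin X$ is pivotal if and only if $v_y\in u+W(X)$. These events are independent and have probability $|W(X)|/2^r$. Since $W(X)$ is a proper subspace of dimension at most $m$, we obtain (c).
\end{proof}

The distribution of $\U$ is invariant under permutations of $[n]$. Consequently, the expected density of $\A(\U)$ or $\B(\U)$ in level $m$ is the probability that a fixed $m$-set belongs to that family.

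\begin{lemma}\label{lem:light}
There is an upset $\U\subseteq\bool{n}$ with $\ell(\partial\U)\le(n+2)2^{-n/2}$.
\end{lemma}
\begin{proof}
Let $\U$ be the random linear upset of rank $r=\ceil{n/2}$. By Lemma~\ref{lem:linear}(a), we have $\E[\ell(\A(\U))]\le r2^{-r}$. By parts (b) and (c), each $m$-set $X$ satisfies
\[
\Pr[X\in\B(\U)]\le\min\{1,2^{r-1-m}\}\cdot2^{-(n-m)}=\min\{2^{m-n},2^{r-1-n}\}.
\]
The terms with $m\le r-2$ have sum less than $2^{r-1-n}$, and there are $n-r+2$ other terms. Therefore
\[
\E[\ell(\partial\U)]\le r2^{-r}+(n-r+3)2^{r-1-n}.
\]
The right side equals $\frac{3n+6}{4}2^{-n/2}$ when $n$ is even and $\frac{n+3}{\sqrt2}2^{-n/2}$ when $n$ is odd. In both cases it is at most $(n+2)2^{-n/2}$, so some outcome has the required property.
\end{proof}

Our main theorem follows.

\begin{theorem}\label{thm:main}
$\frac12\sqrt n\,2^{-n/2}\le\mu(n)\le(n+2)2^{-n/2}$.
\end{theorem}
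\begin{proof}
The lower bound is Corollary~\ref{cor:lower}. For the upper bound, take the upset given by Lemma~\ref{lem:light}. By Lemma~\ref{lem:boundary}, its boundary contains a maximal antichain.
\end{proof}

Theorem~\ref{thm:main} also improves, by a factor of order $\sqrt n$, the upper bound in~\cite[Theorem 3.9]{HPW} for families that are not required to be antichains.

\subsection{Densities in Individual Levels}

The bounds in Theorem~\ref{thm:main} differ because Lemma~\ref{lem:cover} is effective on about $\sqrt n$ levels, whereas the construction occupies a linear number of levels. If we measure an antichain by its densest level, then the gap shrinks to a constant factor.

\begin{theorem}\label{thm:levels}
Every maximal antichain $\F\subseteq\bool{n}$ satisfies $\max_kd_k(\F)\ge\frac25\,2^{-n/2}$. For sufficiently large $n$, some maximal antichain satisfies $\max_kd_k(\F)\le27\cdot2^{-n/2}$.
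\end{theorem}
\begin{proof}
The lower bound is Corollary~\ref{cor:lower}. Let $\U$ be the random linear upset of rank $r=\ceil{n/2}$.

For $1\le k\le n$, let $a_k$ be the number of $k$-sets $X$ with $\sum_{x\in X}v_x=u$. By Lemma~\ref{lem:linear}(a), the family $\A(\U)$ has at most $a_k$ members of size $k$ and does not contain $\emptyset$. The sums over distinct nonempty sets are uniform and pairwise independent. Hence $a_k$ has mean $\binom nk2^{-r}$, and its variance is at most its mean.

For each linear functional $\varphi$ with $\varphi(u)=1$, let $H_\varphi=\{x\in[n]\st\varphi(v_x)=0\}$. No $H_\varphi$ is in $\U$, and every set outside $\U$ is contained in some $H_\varphi$. Therefore each member of $\B(\U)$ equals some $H_\varphi$. For $0\le k\le n$, let $b_k$ be the number of these functionals with $|H_\varphi|=k$. Two distinct nonzero functionals over $\GF$ are linearly independent, so the sets $H_\varphi$ are uniform and pairwise independent. Hence $b_k$ has mean $\binom nk2^{r-1-n}$, and its variance is at most its mean.

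Let $Z$ be one of the variables $a_k$ or $b_k$, and let $z=\E[Z]$. Since $Z$ is a nonnegative integer, the inequalities of Markov and Chebyshev give
\begin{equation}\label{eq:tail}
\Pr[Z>18z]\le\min\Bigl\{z,\frac1{17^2z}\Bigr\}.
\end{equation}
We sum~\eqref{eq:tail} over $k$ for one of the two sequences. In the range $k\le n/3$, each mean is at least twice the preceding one. Thus the terms with $z\le1/17$ contribute at most $2/17$, and so do the terms with $z>1/17$. By symmetry, the range $k\ge2n/3$ also contributes at most $4/17$. In the remaining range, every mean exceeds $2^{n/3}$ for large $n$, so the contribution is $o(1)$.

The total for both sequences is at most $16/17+o(1)$. With positive probability, then, every $a_k$ and every $b_k$ is at most $18$ times its mean. In that case,
\[
d_k(\partial\U)\le18(2^{-r}+2^{r-1-n})\le27\cdot2^{-n/2}
\]
for each $k$, and we apply Lemma~\ref{lem:boundary}.
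\end{proof}

The antichain in Theorem~\ref{thm:levels} has no members in levels of size less than $2^{n/2}/27$. The binary entropy of $0.11$ is less than $1/2$, so for large $n$ all of its members have size between $0.11n$ and $0.89n$. Horn, Paprzycki, and Walsh~\cite[Theorem 4.10]{HPW} gave a lower bound for maximal antichains confined to the levels from $s$ to $n-s$. It follows that their bound is sharp up to a polynomial factor when $s\le0.11n$.

\section{Antichains of Small Sets}\label{sec:small}

When the members must have size at most $K$, Lemma~\ref{lem:boundary} charges us for every $K$-set outside the upset. Such sets become rarer if we take a union of several random linear upsets. The price is that more elements are pivotal.

\begin{lemma}\label{lem:union}
Let $K\le n$, and let $r_1,\ldots,r_t$ be positive integers that are at most $K$. For $0\le m<K$, let
\[
q_m=1-\prod_{i=1}^t\bigl(1-\min\{1/2,\,2^{m-r_i}\}\bigr).
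\]
We have that
\[
\mu(n,K)\le\sum_{i=1}^tr_i2^{-r_i}+\prod_{i=1}^t2^{r_i-1-K}+\sum_{m=0}^{K-1}\min\{1,2^{r_1-m}\}\,q_m^{\,n-m}.
\]
\end{lemma}
\begin{proof}
Let $\U_1,\ldots,\U_t$ be independent random linear upsets of ranks $r_1,\ldots,r_t$, and let $\U$ be their union. A minimal member of $\U$ is a minimal member of some $\U_i$. By Lemma~\ref{lem:linear}(a), the members of $\A(\U)$ have size at most $K$, and the first term bounds $\E[\ell(\A(\U))]$. By Lemma~\ref{lem:linear}(b) and independence, the second term bounds the expected fraction of $K$-sets outside $\U$.

Let $X$ be an $m$-set with $m<K$. We have $\Pr[X\notin\U]\le\Pr[X\notin\U_1]\le\min\{1,2^{r_1-m}\}$. Condition on all vectors assigned to elements of $X$, and suppose that $X\notin\U$. For $y\notin X$, we have $X\cup\{y\}\in\U$ if and only if $y$ is pivotal for $X$ in some $\U_i$. By Lemma~\ref{lem:linear}(c), these events are independent and have probability at most $q_m$. Hence the third term bounds the expected Lubell mass of the members of $\B(\U)$ of size less than $K$. The result now follows from Lemma~\ref{lem:boundary}.
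\end{proof}

For $K=o(n)$, we use about $\log(n/K)$ upsets of equal rank. The matching lower bound comes from applying Lemma~\ref{lem:cover} to a level slightly below $K$, an option discussed in~\cite[Remark 4.6]{HPW}.

\begin{theorem}\label{thm:small}
If $K=K(n)\ge2$ and $K=o(n)$, then
\[
\log\mu(n,K)=-K+(1+o(1))\frac{K}{\log(n/K)}+O(\log K).
\]
\end{theorem}
\begin{proof}
Let $\Lambda=\log(n/K)$. Since $\Lambda\to\infty$, we may assume that $\Lambda\ge8e$.

For the upper bound, let $t=\min\{K,\floor{\Lambda}-1\}$ and $r=K-\floor{K/(t+1)}$. We apply Lemma~\ref{lem:union} with $t$ ranks, all equal to $r$. Since $tK/(t+1)\le r\le K$, the first term is at most $K^22^{-tK/(t+1)}$. Since $K-r+1>K/(t+1)$, the second term is at most $2^{-tK/(t+1)}$. In the third term, we have $q_m\le1-2^{-t}$ and $n-m\ge n/2\ge2^tK$, so each summand is at most $e^{-K}$. Therefore
\[
\mu(n,K)\le(K^2+K+1)\,2^{-K+K/(t+1)}.
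\]
The choice of $t$ gives $K/(t+1)\le1+K/(\Lambda-1)$, as required.

For the lower bound, let $i=\floor{K/(\Lambda+2\log\Lambda)}$ and $j=K-i$. Let $\F$ be a maximal antichain whose members have size at most $K$. We claim that the coefficient of $d_k(\F)$ in Lemma~\ref{lem:cover} is at most $2^j$ for each $k\le K$. This is clear when $k\le j$. If $j<k\le K$, then $i\ge1$, and hence $i\ge K/(4\Lambda)$. It follows that
\[
\binom{n-j}{k-j}\le\binom ni\le\Bigl(\frac{en}{i}\Bigr)^i\le\bigl(4e\Lambda2^\Lambda\bigr)^i\le\bigl(\Lambda^22^{\Lambda-1}\bigr)^i\le2^{K-i}.
\]
This proves the claim. Thus $\ell(\F)\ge2^{-j}$, and so $\log\mu(n,K)\ge-K+K/(\Lambda+2\log\Lambda)-1$.
\end{proof}

For $K=\floor{n/2}$, we use two upsets of different ranks. The second has little effect on the number of pivotal elements until the sets are nearly as large as its rank.

\begin{theorem}\label{thm:half}
With $\rho=1/\log9$, we have $\mu(n,\floor{n/2})=O(n^22^{-\rho n})$. In particular, $\mu(n,\floor{n/2})<0.8036^n$ for sufficiently large $n$.
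\end{theorem}
\begin{proof}
Let $K=\floor{n/2}$, $r_1=\ceil{\rho n}$, and $r_2=\ceil{(1-2\rho)n}$. Since $\rho=0.31546\ldots$, we have $r_1\le r_2\le K$ for large $n$. In Lemma~\ref{lem:union}, the first term is $O(n2^{-\rho n})$, and the second is $2^{r_1+r_2-2-2K}=O(2^{-\rho n})$. It suffices to show that each summand in the third term is $O(n2^{-\rho n})$.

If $m\le r_2-\log n$, then $q_m\le\frac12(1+\frac1n)$. The summand is then at most
\[
2^{r_1-m}\cdot e\,2^{-(n-m)}=e\,2^{r_1-n},
\]
which is $O(2^{-\rho n})$ because $\rho<1/2$.

If $m>r_2-\log n$, we use $q_m\le3/4$. The summand is then at most
\[
2^{r_1-m}(3/4)^{n-m}=2^{r_1}(3/4)^n(2/3)^m\le n\,2^{r_1}(3/4)^n(2/3)^{r_2}=O(n2^{cn}),
\]
where
\[
c=\rho+(\log3-2)+(1-2\rho)(1-\log3)=2\rho\log3-1-\rho=-\rho.
\]
Finally, $2^{-\rho}=0.80359\ldots$.
\end{proof}

Theorem~\ref{thm:half} lowers the base from about $0.8959$ to $0.8036$. It does not reach the lower bound $0.7593\ldots$ of~\cite{HPW}, and the exponential rate of $\mu(n,\floor{n/2})$ remains open.

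\section{Saturated Families}\label{sec:sat}

To pass from antichains to other forbidden posets, we add sets greedily, working outward from the boundary of an upset. Keszegh, Lemons, Martin, P\'alv\"olgyi, and Patk\'os~\cite{KLMPP} used a greedy procedure of a similar kind to bound the sizes of saturated families. The next lemma covers weak and induced copies together.

\begin{lemma}\label{lem:greedy}
Let $\U\subseteq\bool{n}$ be an upset, let $P$ be a poset, and let $d\ge1$.
\begin{enumerate}
\item[(a)] If $\bool{d}$ contains a weak copy of $P$, then $\sigma(n,P)\le\ell(\partial\U)\sum_{i<d}\binom ni$.
\item[(b)] If $\bool{d}$ contains an induced copy of $P$, and $P$ has a least element and a greatest element, then $\sigma^*(n,P)\le\ell(\partial\U)\sum_{i<d}\binom ni$.
\end{enumerate}
\end{lemma}
\begin{proof}
In this proof, a copy means a weak copy in case (a) and an induced copy in case (b). List the members of $\U$ in nondecreasing order of size, followed by the sets outside $\U$ in nonincreasing order of size. Process the list, accepting a set unless it forms a copy of $P$ with sets that were accepted earlier. The family $\F$ of accepted sets is saturated.

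We claim that if $Y\in\U$ is rejected, then so is every proper superset $X$ of $Y$. Consider a copy of $P$ formed by $Y$ and earlier accepted sets. None of the earlier sets contains $Y$, so $Y$ represents a maximal element of $P$. The set $X$ comes after $Y$ in the list, and hence does not appear in this copy. In case (a), replacing $Y$ with $X$ gives another weak copy. In case (b), the set $Y$ represents the greatest element of $P$, so the other sets in the copy are proper subsets of $Y$. Replacing $Y$ with $X$ therefore gives another induced copy. In both cases $X$ is rejected.

Similarly, if $Y\notin\U$ is rejected, then so is every proper subset $X$ of $Y$. Indeed, a set that precedes $Y$ is either a member of $\U$ or a different set of size at least $|Y|$, so it is not contained in $Y$. Hence $Y$ represents a minimal element of $P$, which is the least element in case (b). The set $X$ comes after $Y$ and can replace it in the copy.

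Now let $X\in\F\cap\U$, and choose $A\in\A(\U)$ with $A\subseteq X$. By the claim, every set between $A$ and $X$ is accepted. These sets form a Boolean lattice of dimension $|X-A|$ with no copy of $P$, and so $|X-A|<d$. In the same way, each $X\in\F-\U$ is contained in some $B\in\B(\U)$ with $|B-X|<d$.

If $|A|=a$ and $a+i\le n$, then the sets obtained by adding $i$ elements to $A$ have Lubell mass
\[
\frac{\binom{n-a}{i}}{\binom{n}{a+i}}=\frac{\binom{a+i}{i}}{\binom na}\le\binom ni\,\ell(\{A\}).
\]
Taking complements gives the same estimate for the sets obtained by deleting $i$ elements from $B$. Summing over $i<d$ and over the members of $\partial\U$ completes the proof.
\end{proof}

An element of $P$ is \emph{isolated} if it is incomparable with all other elements. If $P$ has no isolated element and $\F$ is $P$-saturated in either sense, then every set outside $\F$ is comparable with a member of $\F$. Corollary~\ref{cor:lower} therefore applies to all such families.

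\begin{theorem}\label{thm:weak}
Let $P$ be a fixed poset with $p\ge2$ elements. If $P$ has no isolated element, then
\[
\tfrac12\sqrt n\,2^{-n/2}\le\sigma(n,P)=O(n^{p-1}2^{-n/2}).
\]
If $P$ has an isolated element, then $\sigma(n,P)=(p-1+o(1))/\binom{n}{\floor{n/2}}$.
\end{theorem}
\begin{proof}
A $p$-element chain contains a weak copy of $P$, and hence so does $\bool{p-1}$. The first statement follows from Corollary~\ref{cor:lower}, Lemma~\ref{lem:light}, and Lemma~\ref{lem:greedy}(a) with $d=p-1$.

Suppose that $x$ is isolated in $P$. For large $n$, a saturated family has at least $p-1$ members, and each contributes at least $1/\binom{n}{\floor{n/2}}$ to the Lubell mass. Conversely, take a chain of $p-1$ sets whose sizes are within $p$ of $n/2$. It is too small to contain a copy of $P$. It does contain a weak copy of $P-x$, and any further set can represent $x$. This chain is therefore saturated, and it has the stated Lubell mass.
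\end{proof}

For induced copies, we need a theorem of M\'eroueh~\cite{Meroueh}: for each poset $P$, there is a constant $C_P$, independent of $n$, such that $\ell(\F)\le C_P$ whenever $\F\subseteq\bool{n}$ has no induced copy of $P$.

\begin{theorem}\label{thm:induced}
Let $P$ be a fixed poset with $p\ge2$ elements. If $P$ has a least element and a greatest element, then
\[
\tfrac12\sqrt n\,2^{-n/2}\le\sigma^*(n,P)=O(n^{p}2^{-n/2}).
\]
Otherwise, $1\le\sigma^*(n,P)\le C_P$.
\end{theorem}
\begin{proof}
Representing $x\in P$ by $\{y\in P\st y\le x\}$ gives an induced copy of $P$ in $\bool{p}$. A poset with a least element and at least two elements has no isolated element. Thus the first statement follows from Corollary~\ref{cor:lower}, Lemma~\ref{lem:light}, and Lemma~\ref{lem:greedy}(b) with $d=p$.

If $P$ has no least element, then $\emptyset$ lies in no induced copy of $P$, and so it belongs to every induced $P$-saturated family. The same holds for $[n]$ if $P$ has no greatest element. Either set contributes $1$ to the Lubell mass. The upper bound is M\'eroueh's theorem.
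\end{proof}

The bounds in Lemma~\ref{lem:greedy} are uniform in $P$, so the forbidden poset may grow with $n$. For example, a family is \emph{$k$-Sperner} if it has no chain of $k+1$ sets. Taking $d=k$ shows that the least Lubell mass of a saturated $k$-Sperner family is $2^{-n/2+o(n)}$ whenever $1\le k=o(n)$. We do not know the exponential rate when $k$ is a small constant multiple of $n$.

\end{document}
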